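\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{convention}{Convention}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Tc}{\mathsf{T}^{\mathrm{c}}}
\newcommand{\Str}{\mathsf{Str}}
\newcommand{\KProjL}{\sK(\mathsf{Proj}\mbox{-}\Lambda)}
\newcommand{\Mod}[1]{\mathsf{Mod}\mbox{-}#1}
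\newcommand{\fmod}[1]{\mathsf{mod}\mbox{-}#1}
\newcommand{\Coh}[1]{\mathsf{Coh}(#1)}
\newcommand{\Zg}{\mathrm{Zg}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\image}{im}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\KG}{KGdim}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Truncation and the Ziegler spectrum]{Truncation and the Ziegler spectrum of a derived-discrete algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Lambda$ be a derived-discrete algebra. We give a short proof of the results of Arnesen, Laking, Pauksztello and Prest that the homotopy category of projective $\Lambda$-modules has Krull-Gabriel dimension and Cantor-Bendixson rank $2$, and that its indecomposable pure-injective objects are the homotopy string complexes. The proof uses no description of morphisms between string complexes. Those authors also assert that every indecomposable complex is pure-injective. We prove this when $\Lambda$ has infinite global dimension, and show that it is false whenever $\Lambda$ has finite global dimension.
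\end{abstract}

\maketitle

{\small
\setcounter{tocdepth}{1}
\tableofcontents
}

\section*{Introduction}

We determine the Krull-Gabriel dimension and the indecomposable pure-injective objects of the homotopy category $\KProjL$ of a derived-discrete algebra $\Lambda$. Both follow from one observation: a coherent functor depends on only finitely many degrees of a complex. We then decide for which $\Lambda$ every indecomposable complex is pure-injective.

Vossieck \cite{Vossieck} introduced derived-discrete algebras and showed that, outside the Dynkin case, they are gentle algebras with one cycle. Their perfect complexes are therefore described by the homotopy strings of Bekkert and Merklen \cite{BM}. Bobi\'nski and Krause \cite{BK} computed the Krull-Gabriel dimension associated with the perfect complexes, and Z.~Han \cite{Han} studied unbounded complexes in the self-injective case. The first two theorems below are due to Arnesen, Laking, Pauksztello and Prest \cite{ALPP}.

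\begin{introtheorem}\label{A}
For a derived-discrete algebra $\Lambda$, the Krull-Gabriel dimension of $\KProjL$ and the Cantor-Bendixson rank of its Ziegler spectrum both equal $2$.
\end{introtheorem}

\begin{introtheorem}\label{B}
For a derived-discrete algebra $\Lambda$, the indecomposable pure-injective objects of $\KProjL$ are exactly the finite and infinite homotopy string complexes. The Cantor-Bendixson rank of a string complex is its number of infinite ends.
\end{introtheorem}

The second main theorem of \cite{ALPP} asserts in addition that conditions (2) and (3) below hold for every derived-discrete algebra. We do not prove the assertion in that generality, because it is false. The correct statement is the following.

\begin{introtheorem}\label{C}
For a derived-discrete algebra $\Lambda$, the following are equivalent:
\begin{enumerate}
\item $\gldim\Lambda=\infty$;
\item every indecomposable object of $\KProjL$ is a homotopy string complex;
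\item every indecomposable object of $\KProjL$ is pure-injective.
\end{enumerate}
\end{introtheorem}

The proof of Theorems~\ref{A} and \ref{B} in \cite{ALPP} passes to a normal form of $\Lambda$ and starts from the bases of morphisms found in \cite{ALP}. It determines the Auslander--Reiten quiver, the Hom-hammocks and the factorisations of maps, and then lists the simple functors at each level, drawing on \cite{BK}. It is the only earlier proof known to us. Bennett-Tennenhaus \cite{BT1,BT2} has since used functorial filtrations to classify the degreewise finitely generated complexes and the $\Sigma$-pure-injective complexes over any gentle algebra.

Our proof of these two theorems needs none of those steps. Apart from general facts on purity, it uses Vossieck's presentation of $\Lambda$, the classification of \emph{perfect} complexes, and the description of compact objects by J{\o}rgensen and Neeman. All three are also inputs to \cite{ALPP}. The idea is that a coherent functor cannot distinguish a distant end of a string from an infinite end. So if it vanishes on the strings with more than $i$ infinite ends, it is nonzero on only finitely many strings with exactly $i$. Its total dimension on these strings bounds its length at level $i$ of the Krull-Gabriel filtration.

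Bounding the length of a functor by its total dimension goes back to Auslander \cite{Auslander}, and forms of this criterion appear in \cite{BK,ALPP}. Approximating an infinite object by finite ones that agree with it on growing regions is familiar from covering theory \cite{DS}. Other borrowed arguments are credited where they occur.

Section~\ref{sec:purity} recalls purity and proves a splitting lemma. Section~\ref{sec:strings} treats truncations and string complexes. Theorems~\ref{A} and \ref{B} are proved in Section~\ref{sec:KG}. Sections~\ref{sec:infinite} and \ref{sec:finite} prove the two directions of Theorem~\ref{C}.

\begin{convention}
As in \cite{ALPP}, $\Lambda$ is a connected derived-discrete algebra over an algebraically closed field $\kk$, and algebras that are piecewise hereditary of Dynkin type are excluded. We write $\sK=\KProjL$ for the homotopy category of all complexes of arbitrary projective left modules. The differential $\partial$ has degree $1$. References to \cite{ALPP} and \cite{Han} are to the arXiv versions.
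\end{convention}

\section{Purity and coherent functors in a compactly generated category}\label{sec:purity}

\subsection{Background}
Let $\T$ be a compactly generated triangulated category, with subcategory of compact objects $\Tc$. The additive functors from $(\Tc)^{\mathrm{op}}$ to abelian groups form a locally coherent Grothendieck category $\Mod{\Tc}$, whose finitely presented objects we denote by $\fmod{\Tc}$. For $X\in\T$ put $\widehat X=\Hom(-,X)|_{\Tc}$.

A functor on $\T$ is \emph{coherent} if it is the cokernel of a map $\Hom(D,-)\to\Hom(C,-)$ with $C$ and $D$ compact. An object $N$ is \emph{pure-injective} if $\widehat N$ is injective. We use three standard facts.

\begin{itemize}
\item[(P1)] The coherent functors form an abelian category $\Coh{\T}$, with kernels and cokernels computed objectwise. The formula $A^\vee(X)=\Hom(A,\widehat X)$ defines a duality from $\fmod{\Tc}$ to $\Coh{\T}$ \cite[Lem.~7.2]{KraCoh}.
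\item[(P2)] If $N$ is pure-injective, then $\Hom(X,N)\to\Hom(\widehat X,\widehat N)$ is bijective for all $X$ \cite[\S1.4]{KraTel}. Hence $\widehat N$ is indecomposable if $N$ is, and a map $f\colon N\to X$ splits as soon as $\widehat f$ is a monomorphism.
\item[(P3)] If $\Hom(C,N)$ has finite length over $\End(N)$ for every compact $C$, then $N$ is pure-injective \cite[Thm.~1.2]{KraDec}.
\end{itemize}

The \emph{Ziegler spectrum} $\Zg(\T)$ is the set of isomorphism classes of indecomposable pure-injectives. Its basic open sets are $(F)=\{N\mid F(N)\neq0\}$ for $F$ coherent. The \emph{derivative} of a space is the subspace of non-isolated points. A point has \emph{Cantor-Bendixson rank} $i$ if it is an isolated point of the $i$th derivative, and the rank of the space is the largest rank of a point.

The \emph{Krull-Gabriel filtration} of $\Coh{\T}$ has the zero subcategory as its term of index $-1$. Its $i$th term consists of the functors of finite length in the quotient by the previous term. The \emph{Krull-Gabriel dimension} $\KG(\T)$ is the least $i$ for which the $i$th term is all of $\Coh{\T}$.

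\subsection{A splitting lemma}
The next lemma is Ziegler's argument with minimal pairs \cite{Ziegler}, in the functorial form of \cite{Herzog}. For compact $N$, compare \cite[\S5]{ALPP}.

\begin{lemma}\label{lem:split}
Let $\sS$ be a Serre subcategory of $\Coh{\T}$, and let $F$ be simple in $\Coh{\T}/\sS$. Let $N\in\Zg(\T)$ and $X\in\T$. Suppose that all functors in $\sS$ vanish on $N$ and $X$, and that $F$ vanishes on neither.
\begin{enumerate}
\item Every $f\colon N\to X$ with $F(f)\neq0$ is a split monomorphism.
\item If $C$ is compact and $F(g)\ne0$ for some $g\colon C\to N$, then $F(h)\neq0$ for some $h\colon C\to X$.
\item If $N$ is compact or $X$ is pure-injective, then $N$ is a direct summand of $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $F=A^\vee$. For a finitely generated subobject $B\subseteq A$, one of the outer terms of the exact sequence
\[
0\to (A/B)^\vee\to F\to B^\vee\to0
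\]
lies in $\sS$. If $B^\vee$ does, then every map from $A$ to $\widehat N$ or $\widehat X$ kills $B$. If $(A/B)^\vee$ does, then no nonzero such map kills $B$. Hence all nonzero maps $A\to\widehat N$ and $A\to\widehat X$ have the same kernel.

(1) Choose $y\colon A\to\widehat N$ with $\widehat f y\neq0$. Then $\ker\widehat fy=\ker y$, so $\ker\widehat f\cap\image y=0$. A nonzero subobject of an indecomposable injective is essential. Thus $\ker\widehat f=0$, and $f$ splits by (P2).

(2) Choose $z\in F(C)$ with $F(g)(z)\neq0$. The image of the corresponding map $\Hom(C,-)\to F$ is nonzero on $N$, so it is not in $\sS$. The cokernel therefore lies in $\sS$ and vanishes on $X$. So every element of $F(X)\neq0$ has the form $F(h)(z)$.

(3) If $N$ is compact, apply (2) to the identity of $N$ and then use (1). If $X$ is pure-injective, choose nonzero maps $x\colon A\to\widehat X$ and $y\colon A\to\widehat N$. They have the same kernel and $\widehat X$ is injective, so (P2) gives $f\colon N\to X$ with $x=\widehat fy$. Now use (1).
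\end{proof}

\section{Truncations and string complexes}\label{sec:strings}

\subsection{Compact objects and truncation}
We use the following result of J{\o}rgensen \cite{Jorgensen} and Neeman \cite[Thm.~1.1, Prop.~7.12]{Neeman}, which holds for every finite-dimensional algebra.

\begin{itemize}
\item[(JN)] The category $\sK$ is compactly generated. Up to isomorphism, its compact objects are the bounded below complexes $C$ of finitely generated projectives for which $C^*=\Hom_\Lambda(C,\Lambda)$ has bounded cohomology.
\end{itemize}

Let $X^{\geq s}$ be the subcomplex of $X$ formed by the terms of degree at least $s$. Let $X|_d$ be the brutal truncation of $X$ to the degrees in $[-d,d]$.

\begin{lemma}\label{lem:local}
Let $F\in\Coh{\sK}$. There is an integer $e$ such that, for all $d>e$ and all $X\in\sK$, the functor $F$ inverts both natural maps $X\leftarrow X^{\geq-d}\to X|_d$. In particular, $F(X)\cong F(X|_d)$.
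\end{lemma}

\begin{proof}
It suffices to treat $F=\Hom(C,-)$ with $C$ as in (JN). For projective $P$ we have $\Hom_\Lambda(C,P)\cong C^*\otimes_\Lambda P$. So there is $e\geq 0$ such that $C^i=0$ for $i<-e$, and such that $\Hom_\Lambda(C,P)$ is exact at $\Hom_\Lambda(C^i,P)$ for all $i>e$ and all projective $P$.

Suppose that $Y\in\sK$ is zero in the degrees $[-e,e]$, and let $f\colon C\to Y$ be a chain map. Then $f^i=0$ for $i\leq e$. We construct a null-homotopy $h$, starting with $h^i=0$ for $i\leq e+1$. If $i>e$ and $f^{i-1}=\partial h^{i-1}+h^i\partial$, then $(f^i-\partial h^i)\partial=0$. Exactness for $P=Y^i$ gives $h^{i+1}$ with $f^i-\partial h^i=h^{i+1}\partial$. Thus $\Hom(C,Y)=0$.

For $d>e$, the cones of the two maps in the statement, and their desuspensions, are isomorphic to such complexes $Y$.
\end{proof}

\subsection{Walks and their complexes}
By Vossieck's theorem \cite{Vossieck} we may assume, up to Morita equivalence, that $\Lambda=\kk Q/I$ is gentle, that the underlying graph of $Q$ has exactly one cycle, and that the numbers of clockwise and anticlockwise relations on this cycle differ by some $r>0$. In particular, $I$ is generated by paths of length two, the \emph{relations}, and each arrow begins at most one relation and ends at most one.

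We compose paths from right to left and put $P_i=\Lambda e_i$. A path $p$ from $i$ to $j$ gives a map $p\colon P_j\to P_i$ by right multiplication.

A \emph{walk} is a sequence of consecutive steps along arrows, forwards or backwards, in which no step undoes the previous one. It may be finite (possibly of length zero), or infinite at one or both ends. We describe homotopy strings by walks, following \cite{Bo}.

\begin{definition}
On a walk, \emph{mark} each finite end, each position where the walk changes between forwards and backwards, and each position where it passes through a relation in either direction. Between consecutive marks the walk traverses a nonzero path. Place $P_i$ at each mark over the vertex $i$, and join consecutive marks by the maps given by these paths. Assign degrees to the marks so that all the maps have degree $1$. The result is a \emph{(homotopy) string complex}, determined by the walk up to shift.

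We write $\Str_i$ for the set of string complexes with exactly $i$ infinite ends, taken up to isomorphism, and put $\Str_{\geq i}=\bigcup_{j\geq i}\Str_j$. Thus $\Str_2\neq\emptyset=\Str_3$.
\end{definition}

The walks are easy to list. Let $v$ be the number of vertices of $Q$. A walk that leaves the cycle cannot return to it. So every walk has three parts, each possibly empty: fewer than $v$ steps off the cycle, then steps round the cycle in a fixed direction, then fewer than $v$ steps off the cycle. In particular, exactly two infinite walks start at any vertex, one for each direction round the cycle.

A full turn round the cycle changes the degree by $r$ in one direction and by $-r$ in the other, because the cycle has as many sources as sinks. This gives the following bound.

\begin{itemize}
\item[($*$)] For each $d$ there is $L\geq v$ such that, in every string complex, any two marks with degrees in $[-d,d]$ are fewer than $L$ steps apart.
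\end{itemize}

So string complexes are finitely generated in each degree, and a member of $\Str_i$ is unbounded in exactly $i$ directions. There are also no homotopy bands, since a band requires a closed walk round the cycle of total degree zero. The theorem of Bekkert and Merklen \cite[Thm.~3]{BM} therefore gives:

\begin{itemize}
\item[(BM)] The members of $\Str_0$ are indecomposable. Every bounded complex of finitely generated projectives is isomorphic in $\sK$ to a finite direct sum of them.
\end{itemize}

Call a complex $X$ \emph{minimal} if $\partial X\subseteq\rad X$, and call the graded module $X/\rad X$ its \emph{top}. Homotopic maps between minimal complexes induce the same map on tops. A chain endomorphism that is zero on the top is nilpotent, because $\rad\Lambda$ is nilpotent. String complexes are minimal. Their tops show that they are nonzero in $\sK$ and that the sets $\Str_i$ are disjoint.

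\begin{lemma}\label{lem:ends}
Fix $d\geq0$ and $i\geq 0$.
\begin{enumerate}
\item For each $N\in\Str_{i+1}$ there is $N'\in\Str_i$ with $N|_d\cong N'|_d$.
\item For all but finitely many $N\in\Str_i$, either $N|_d=0$ or $N|_d\cong N'|_d$ for some $N'\in\Str_{i+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Cut off an infinite end at a mark beyond which all degrees lie outside $[-d,d]$.

(2) Suppose $N|_d\neq0$, and choose a mark with degree in $[-d,d]$. It divides the walk into two halves, which we read as starting at the mark. By ($*$), the complex $N|_d$ is determined by the vertex and degree of the mark and by the first $L$ steps of each half.

If one half is finite and has at least $L+v$ steps, then its $L$th step lies on the cycle. Replacing the later steps by an endless walk round the cycle gives $N'$. Otherwise each half is infinite or has fewer than $L+v$ steps, which leaves finitely many possibilities for $N$.
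\end{proof}

\begin{proposition}\label{prop:points}
Every string complex $N$ is indecomposable and pure-injective, and $F(N)$ is finite-dimensional for every $F\in\Coh{\sK}$.
\end{proposition}

\begin{proof}
For $C$ as in (JN) and large $d$, the space $\Hom(C,N)\cong\Hom(C,N|_d)$ is finite-dimensional. This gives the last claim. As in \cite{ALPP}, pure-injectivity follows from (P3).

Let the chain map $f$ represent an idempotent of $\End_\sK(N)$. It induces an idempotent $\bar f$ on the top of $N$. Fix $d$. For large $d'$, the complex $N|_{d'}$ is a direct sum of finite string complexes, one of which, say $M$, contains all terms with degrees in $[-d,d]$. By (BM) the finite-dimensional algebra $\End_\sK(M)$ is local, so the component $M\to M$ of $f|_{d'}$ is invertible or nilpotent in $\sK$. Hence $\bar f$ is the identity throughout $[-d,d]$ or is zero throughout $[-d,d]$.

As $d$ is arbitrary, $\bar f$ is $1$ or $0$. So $1-f$ or $f$ is nilpotent, and the idempotent is trivial.
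\end{proof}

\section{Krull-Gabriel dimension and the points of the spectrum}\label{sec:KG}

This section proves the following result, which comprises Theorems~\ref{A} and \ref{B}.

\begin{theorem}\label{thm:main}
Let $\Lambda$ be derived-discrete.
\begin{enumerate}
\item $\KG(\sK)=2$.
\item $\Zg(\sK)=\Str_0\cup\Str_1\cup\Str_2$.
\item The points of Cantor-Bendixson rank $i$ are the members of $\Str_i$.
\end{enumerate}
\end{theorem}

We show that the Krull-Gabriel filtration consists of the Serre subcategories
\[
\sC_i=\{F\in\Coh{\sK}\mid F(N)=0\text{ for all }N\in\Str_{\geq i+1}\},\qquad -1\leq i\leq2.
\]

\begin{proposition}\label{prop:filtration}
We have $\sC_{-1}=0$, and the following hold for $0\leq i\leq2$.
\begin{enumerate}
\item Every $F\in\sC_i$ has finite length in $\Coh{\sK}/\sC_{i-1}$.
\item If $F$ is simple in $\Coh{\sK}/\sC_{i-1}$, then $F$ is nonzero on exactly one member of $\Str_{\geq i}$, and this member lies in $\Str_i$. In particular, $F\in\sC_i$.
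\end{enumerate}
\end{proposition}

\begin{proof}
Let $F\in\sC_{-1}$, and choose an epimorphism $\Hom(C,-)\to F$ with $C$ as in (JN). For large $d$ we have $F(C)\cong F(C|_d)=0$, by Lemma~\ref{lem:local} and (BM). By Yoneda's lemma the epimorphism is zero, so $F=0$.

(1) For $F\in\sC_i$ put
\[
\ell(F)=\sum_{N\in\Str_i}\dim_\kk F(N).
\]
Each term is finite. Since $F$ vanishes on $\Str_{i+1}$, Lemmas~\ref{lem:local} and \ref{lem:ends}(2) show that almost all terms are zero. The function $\ell$ is additive on short exact sequences in $\sC_i$, and it vanishes exactly on $\sC_{i-1}$. Hence $F$ has length at most $\ell(F)$ modulo $\sC_{i-1}$.

(2) As $F\notin\sC_{i-1}$, we have $F(N)\neq0$ for some $N\in\Str_j$ with $j\geq i$. Suppose also that $F(N')\neq0$ with $N'\in\Str_{\geq i}$. By Proposition~\ref{prop:points} and Lemma~\ref{lem:split}(3), $N$ is a summand of $N'$, so $N\cong N'$. If $j>i$, then Lemmas~\ref{lem:local} and \ref{lem:ends}(1) would provide such an $N'$ in $\Str_{j-1}$, a contradiction.
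\end{proof}

\begin{corollary}\label{cor:detect}
Let $X\in\sK$ be nonzero, and let $i$ be least such that $G(X)\neq0$ for some $G\in\sC_i$. For each such $G$ there are a subquotient $F$ of $G$ and a complex $N\in\Str_i$ such that $F$, $N$ and $X$ satisfy the hypotheses of Lemma~\ref{lem:split} with $\sS=\sC_{i-1}$.
\end{corollary}

\begin{proof}
The index $i$ exists because $\sC_2=\Coh{\sK}$ and $\sK$ is compactly generated, and $i\geq0$ because $\sC_{-1}=0$. By Proposition~\ref{prop:filtration}(1), $G$ has a finite filtration whose factors are simple modulo $\sC_{i-1}$. Let $F$ be a factor with $F(X)\neq0$, and take $N$ from Proposition~\ref{prop:filtration}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) By Proposition~\ref{prop:filtration}, the $\sC_i$ form the Krull-Gabriel filtration. We have $\sC_2=\Coh{\sK}$. Also $\sC_1\neq\Coh{\sK}$, since a member of $\Str_2$ receives a nonzero map from some compact object.

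(2) String complexes are points by Proposition~\ref{prop:points}. Conversely, let $X\in\Zg(\sK)$, and take $F$ and $N$ from Corollary~\ref{cor:detect}. Then $X\cong N$ by Lemma~\ref{lem:split}(3).

(3) It suffices to show that the isolated points of the subspace $\Str_{\geq i}$ are the members of $\Str_i$. Let $X\in\Str_i$, and take $F$ and $N$ as in (2). Since $X\cong N$, the index in Corollary~\ref{cor:detect} is $i$. So $(F)\cap\Str_{\geq i}=\{X\}$ by Proposition~\ref{prop:filtration}(2). If instead $X\in\Str_j$ with $j>i$, then every basic neighbourhood of $X$ meets $\Str_{j-1}$, by Lemmas~\ref{lem:local} and \ref{lem:ends}(1).
\end{proof}

\section{Indecomposable complexes in infinite global dimension}\label{sec:infinite}

Assume that $\gldim\Lambda=\infty$. The radical of $\Lambda$ is the direct sum of the modules $\Lambda a$, where $a$ runs over the arrows. The syzygy of $\Lambda a$ is $\Lambda b$ if there is a relation $ba$, and is zero otherwise. So $Q$ has an infinite path in which any two consecutive arrows form a relation. Hence the cycle is oriented, with arrows $c_j\colon j\to j+1$ for $j\in\bZ/n$, and every $c_{j+1}c_j$ is a relation. Each infinite end of a string complex eventually has the form
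\begin{equation}\label{eq:periodic}
\cdots\longrightarrow P_{j+1}\xrightarrow{\ c_j\ }P_j\xrightarrow{\ c_{j-1}\ }P_{j-1}\longrightarrow\cdots.
\end{equation}

\begin{lemma}\label{lem:dichotomy}
Let $Y$ be a string complex.
\begin{enumerate}
\item If $Y$ is bounded below, then it is compact.
\item If $Y$ is not bounded below, then $c_jY\subseteq\partial Y$ for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A nonzero path $y$ ending at $j$ satisfies $c_jy=0$ only if its last arrow is $c_{j-1}$. So the dual of \eqref{eq:periodic} is exact, and (JN) applies.

(2) The space $c_jY$ is spanned by the nonzero paths $y$ with last arrow $c_j$ in the modules $P_w$ at the marks of $Y$. Starting from such a mark, the half of the walk along which the degrees tend to $-\infty$ is the unique infinite walk from $w$ that eventually goes forwards round the cycle. It must therefore be $y$ followed by $c_{j+1},c_{j+2},\dots$. So $Y$ contains consecutive marks
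\[
P_{j+2}\xrightarrow{\ c_{j+1}\ }P_{j+1}\xrightarrow{\ y\ }P_w,
\]
and $y=\partial(e_{j+1})$.
\end{proof}

As in \cite[\S\S5--6]{ALPP}, we first deal with compact summands. In the remaining case we construct a split monomorphism one degree at a time.

\begin{theorem}\label{thm:infinite}
If $\gldim\Lambda=\infty$, then every nonzero $X\in\sK$ has a string complex as a direct summand. In particular, every indecomposable object of $\sK$ is a string complex.
\end{theorem}

\begin{proof}
We may assume that no compact string complex is a summand of $X$. Let $\sG$ be the class of coherent functors that vanish on all string complexes which are not bounded below. Then $\sC_0\subseteq\sG\subseteq\sC_1$.

We claim that all functors in $\sG$ vanish on $X$. If not, these inclusions allow us to choose $G\in\sG$ in Corollary~\ref{cor:detect}. The resulting string complex is not annihilated by $G$, so it is bounded below and hence compact. By Lemma~\ref{lem:split}(3) it is a summand of $X$, a contradiction.

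Now take any $F$ and $N$ given by Corollary~\ref{cor:detect}. By Lemma~\ref{lem:split}(3) again, $N$ is not compact, so it is not bounded below. Choose $s$ so small that $N$ has the form \eqref{eq:periodic} in degrees at most $s$, and that $F$ inverts $N^{\geq s}\to N$. For $t\leq s$ the string complex $N^{\geq t}$ is compact. Lemma~\ref{lem:split}(2) gives a chain map $h\colon N^{\geq s}\to X$ with $F(h)\neq0$.

Fix $t\leq s$, with $N^t=P_j$ say. The differential $c_j$ defines a chain map $\delta\colon\Sigma^{-t}P_{j+1}\to N^{\geq t}$. A chain map $g\colon N^{\geq t}\to Y$ extends to a chain map on $N^{\geq t-1}$ if and only if $c_j\,g^t(e_j)$ is a boundary, that is, if and only if $g\delta=0$ in $\sK$. By Lemma~\ref{lem:dichotomy}(2), the coherent functor $\image\Hom(\delta,-)$ lies in $\sG$, so it vanishes on $X$. Thus every chain map $N^{\geq t}\to X$ extends to $N^{\geq t-1}$.

By descending induction on $t$, the map $h$ extends to a chain map $f\colon N\to X$. Then $F(f)\neq0$, so $f$ is a split monomorphism by Lemma~\ref{lem:split}(1).
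\end{proof}

\section{Indecomposable complexes in finite global dimension}\label{sec:finite}

We construct a vector space with two descending filtrations whose only endomorphisms are scalars, and then encode it in a complex. Eliminating unwanted endomorphisms one at a time by transfinite induction is a standard method from abelian group theory; see \cite{GT}. A related but weaker pathology, a representation of an infinite quiver of type $A$ that is not a direct sum of indecomposables, appears in \cite{GS}.

\begin{lemma}\label{lem:rigid}
There is an infinite-dimensional vector space $V$ with chains of subspaces $V=A_0\supseteq A_1\supseteq\cdots$ and $V=B_0\supseteq B_1\supseteq\cdots$ such that every linear map $V\to V$ preserving all $A_i$ and all $B_i$ is a scalar.
\end{lemma}

\begin{proof}
Let $E=\kk[[z]]$ and $\kappa=|\kk|^{\aleph_0}$. By the Erd\H{o}s--Kaplansky theorem \cite[Ch.~IX]{Jacobson}, the dual of a space of countably infinite dimension has dimension $\kappa$. In particular, $\dim E=\kappa$.

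Let $R$ be the set of $\kk$-linear maps $E\to E$ that preserve every $z^iE$. These are the infinite lower triangular matrices, so $|R|=\kappa$. Call $\phi\in R$ \emph{small} if it kills some $z^iE$. The image of $\phi$ is isomorphic to the dual of the span of its rows. So if $\phi$ has rank less than $\kappa$, then this span is finite-dimensional and $\phi$ is small.

Let $R\times R$ act on $E\times E$ componentwise. List as $\theta_\alpha$, for $\alpha<\kappa$, all pairs $(\phi,\psi)\in R\times R$ for which there is no scalar $c$ with both $\phi-c$ and $\psi-c$ small.

We choose vectors $x_\alpha=(x'_\alpha,x''_\alpha)\in E\times E$ recursively. Let $W_\alpha\subseteq E$ be spanned by $\kk[z]$ and by the components of $x_\beta$ and $\theta_\beta x_\beta$ for $\beta<\alpha$. Then $\dim W_\alpha<\kappa$. We require
\begin{equation}\label{eq:choice}
x'_\alpha\notin W_\alpha,\qquad x''_\alpha\notin W_\alpha,\qquad \theta_\alpha x_\alpha\notin\kk x_\alpha+(W_\alpha\times W_\alpha).
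\end{equation}
Suppose that no such vector exists, and write $\theta_\alpha=(\phi,\psi)$. Then for all $x',x''\notin W_\alpha$ there is a scalar $c$ with $\phi x'-cx'\in W_\alpha$ and $\psi x''-cx''\in W_\alpha$. This scalar is determined by $x'$ alone and also by $x''$ alone, so it is constant. The vectors outside $W_\alpha$ span $E$, so $\phi-c$ and $\psi-c$ have image in $W_\alpha$. They are therefore small, a contradiction.

Let $V\subseteq E\times E$ be spanned by all the $x_\alpha$ and by the pairs $(p(z),p(z+1))$ with $p\in\kk[z]$. It has three properties.
\begin{itemize}
\item[(a)] $V$ maps onto $E/z^iE\times E/z^iE$ for each $i$, by the Chinese remainder theorem.
\item[(b)] Both projections $V\to E$ are injective, by the first two conditions in \eqref{eq:choice}.
\item[(c)] $\theta_\alpha x_\alpha\notin V$ for each $\alpha$.
\end{itemize}
For (c), suppose that $\theta_\alpha x_\alpha$ is a linear combination of the given generators. By the last condition in \eqref{eq:choice}, some $x_\beta$ with $\beta>\alpha$ occurs. For the largest such $\beta$ we obtain $x_\beta\in W_\beta\times W_\beta$, which is false.

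Put $A_i=V\cap(z^iE\times E)$ and $B_i=V\cap(E\times z^iE)$, and let $\theta\colon V\to V$ preserve these subspaces. By (a), the projections identify $V/A_i$ and $V/B_i$ with $E/z^iE$. Passing to inverse limits shows that $\theta$ is the restriction of some $(\phi,\psi)\in R\times R$. By (c), this pair is not on our list. After subtracting a scalar, we may assume that $\phi$ and $\psi$ are small. Then (a) gives $\image\phi\times\image\psi=\theta V\subseteq V$, and (b) forces $\phi=\psi=0$.
\end{proof}

\begin{theorem}\label{thm:finite}
If $\gldim\Lambda<\infty$, then $\sK$ has an indecomposable object that is not pure-injective.
\end{theorem}

\begin{proof}
For $1\leq r\leq n$ and $m\geq0$, let $\Lambda(r,n,m)$ be given by the oriented cycle $0\to1\to\cdots\to n=0$ together with a tail of $m$ arrows ending at $0$. Its relations are the paths of length two on the cycle with middle vertices $n-r+1,\dots,n$. By \cite[Thm.~A]{BGS}, $\Lambda$ is derived equivalent to one of these algebras. That algebra also has finite global dimension, so $r<n$. The unbounded derived categories are then equivalent \cite{Rickard}, and in finite global dimension $\sK\simeq\sD(\Mod{\Lambda})$. We may therefore assume that $\Lambda=\Lambda(r,n,m)$ with $r<n$.

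The two-sided walk round the cycle gives an $r$-periodic string complex $T$, with $T^d=P_{n-d}$ for $0\leq d<r$. Each differential $\tau_d\colon T^d\to T^{d+1}$ is given by a path. Since $r<n$, the module $P_1$ does not occur in $T$. When $r$ divides $d+1$, the map $\tau_d$ factors as
\[
P_{n-r+1}\xrightarrow{\ b\ }P_1\xrightarrow{\ a\ }P_0,
\]
where $a$ and $b$ are nontrivial paths and $b\circ\tau_{d-1}=0$.

Take $V$ from Lemma~\ref{lem:rigid}. Put $V_d=A_{-d}$ for $d\leq0$ and $V_d=B_{\lfloor d/r\rfloor}$ for $d\geq0$. Define maps $p_d\colon V_d\to V_{d+1}$ and surjections $q_d\colon V_d\to U_{d+1}$ as follows.
\begin{itemize}
\item For $d<0$, let $p_d$ be the inclusion and let $U_{d+1}=0$.
\item For $d\geq0$, let $p_d$ be any retraction onto $V_{d+1}$, and let $q_d$ be the quotient map onto $U_{d+1}=V_d/V_{d+1}$.
\end{itemize}
Note that $q_d=0$ unless $r$ divides $d+1$. Set
\[
X^d=(T^d\otimes V_d)\oplus(P_1\otimes U_d),\qquad
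\partial^d=\begin{pmatrix}\tau_d\otimes p_d&0\\ b\otimes q_d&0\end{pmatrix},
\]
where the lower left entry is read as zero when $q_d=0$. This is a minimal complex of projectives.

Let $f$ be a chain endomorphism of $X$. Each component of $f^d$ is uniquely a sum of tensor products of nonzero paths with linear maps. Let $\phi_d\in\End_\kk(V_d)$ and $\lambda_d\in\End_\kk(U_d)$ be the coefficients of the trivial paths. Together they give the action of $f$ on the top. Let $\mu_d\colon U_d\to V_d$ be the coefficient of $a$. Comparing the coefficients of $\tau_d$ and of $b$ in $\partial f=f\partial$ gives
\[
p_d\phi_d=\phi_{d+1}p_d+\mu_{d+1}q_d,\qquad q_d\phi_d=\lambda_{d+1}q_d.
\]
For $d<0$, the first equation says that $\phi_d$ is the restriction of $\phi_{d+1}$. For $d\geq0$, the second shows that $\phi_d$ preserves $\ker q_d=V_{d+1}$, and the first then shows that $\phi_{d+1}$ is the restriction of $\phi_d$.

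So $\phi_0$ preserves all $A_i$ and $B_i$, and is a scalar $c$. Every $\phi_d$ then equals $c$, and so does every $\lambda_d$, since the maps $q_d$ are surjective. Hence $f-c$ is zero on the top and is nilpotent. It follows that $\End_\sK(X)$ has no nontrivial idempotents.

The top of $X$ is infinite-dimensional in degree $0$. So $X$ is nonzero, hence indecomposable, and it is not isomorphic to a string complex. By Theorem~\ref{thm:main}(2), it is not pure-injective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
The implications (1)$\Rightarrow$(2), (2)$\Rightarrow$(3) and (3)$\Rightarrow$(1) follow from Theorem~\ref{thm:infinite}, Proposition~\ref{prop:points} and Theorem~\ref{thm:finite}, respectively.
\end{proof}

\begin{remark}
Theorem~\ref{thm:finite} contradicts the final theorem of \cite[\S7]{ALPP}. The proof there works in a localised functor category and extends a map along a chain of subfunctors with simple factors. In the notation of that paper, for strings in $\mathcal X_{-\infty}\cup\mathcal Y_{-\infty}$ the chain begins with $\ker(-,\gamma_0)$, and no such filtration of this first term is given. This appears to be the gap.

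Lemma~\ref{lem:rigid} also contradicts the assertion in \cite[\S3.1]{Han} that all indecomposable representations of the alternating quiver of type $A_\infty^\infty$ are thin: insert identity maps between the inclusions in $\cdots\subseteq A_1\subseteq V\supseteq B_1\supseteq\cdots$. The self-injective algebras studied in that paper have infinite global dimension, so its list of indecomposable complexes is confirmed by Theorem~\ref{thm:infinite}.
\end{remark}

\end{document}
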